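# THE CAUSAL STRUCTURE OF BLACK HOLE GIBBS SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract:** Åman, Bengtsson and Pidokrajt found that the Kerr Gibbs surface, with its Weinhold metric, fills the future cone of the Minkowski plane once the inner horizons are included. They left the effects of charge and of a cosmological constant $\Lambda$ open. We treat the whole Kerr-Newman family, for every $\Lambda$. We prove that the naked singularities of its Lorentzian state space are exactly the supersymmetric black holes, and that adding them makes every causal diamond compact. The Lorentzian state space itself is globally hyperbolic if and only if $\Lambda>0$. For neutral black holes we determine the complete conformal diagram for each sign of $\Lambda$.

## 1. Introduction

The Hessian of the energy defines a metric on the Gibbs surface of a thermodynamic system, known as the Weinhold metric [1]. Dividing by the temperature gives the Ruppeiner metric [2]. For black holes these metrics are often Lorentzian. They then have the same null cones, so the space of equilibrium states has a causal structure of its own.

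For Kerr black holes this structure was determined by Åman, Bengtsson and Pidokrajt [3]. The event horizons occupy a wedge in a flat Minkowski plane, and the inner horizons complete the wedge to the interior of a future null cone. They left three questions. Which entropy functions allow such a completion? Can the Kerr-Newman surface be extended, given that its curvature diverges among the inner horizons? And what does a cosmological constant do?

A good deal is known locally. The Kerr-Newman geometry is not conformally flat [4], so it cannot be a cone in Minkowski space. Its stability boundaries and curvature have been studied for $\Lambda<0$ [5,6], and the Hessian determinant is negative for Kerr-de Sitter event horizons [7]. Closest to our subject, Cvetič, Gibbons, Lü and Pope [8] regard the graph of the Christodoulou-Ruffini formula as a single Gibbs surface containing all the horizons, and observe that the Reissner-Nordström Weinhold metric changes signature at extremality. We adopt their viewpoint. As far as we know, the global causal structure has not been determined for rotating black holes with charge or with $\Lambda\neq0$.

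The property of the Kerr cone that we generalize is global hyperbolicity, or the absence of naked singularities. Our main result, Theorem 2, says that in the Kerr-Newman family it fails exactly at the supersymmetric black holes.

We begin with a short answer to the first question (section 2). We then diagonalize the Kerr-Newman Weinhold metric (section 3) and derive an identity that controls its change of signature (section 4). Section 5 gives the conformal diagrams for neutral black holes, and section 6 proves the main result. Section 7 summarizes what is new.

## 2. Flat Weinhold metrics

The Weinhold metric is flat whenever $S=M^sf(J/M^s)$ [9]. We take $s>1$; the Kerr value is $s=2$. Let $\Gamma$ be the curve $M=1$ in the half plane $S>0$, that is, the graph of $f$ together with any branches used to extend it. We assume that $\Gamma$ is a smooth open arc which rays from the origin cross transversally and at most once. Then

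$$M^s=S\,n(u),\qquad u=J/S,$$

where $n$ is positive on an open interval. The Hessian of $Sn(u)$ is $Sn''du^2$. By the chain rule,

$$ds_W^2=-(s-1)\frac{dM^2}{M}+\frac Ms\frac{n''}{n}\,du^2 .$$

This is a case of the known cone structure of homogeneous Hessian metrics [9,10]. It is Lorentzian exactly where $n''>0$, and there

$$ds_W^2=-d\tau^2+\tau^2d\alpha^2,\qquad \tau=2\sqrt{(s-1)M},\qquad d\alpha=\frac{\sqrt{n''/n}}{2\sqrt{s(s-1)}}\,du .$$

**Proposition 1.** *The Gibbs surface is isometric to the whole future cone if and only if $n''>0$ and $\int\sqrt{n''/n}\,du$ diverges at both ends. For a bounded algebraic arc $\Gamma$ with $n''>0$, this happens if and only if both ends of $\Gamma$ tend to $S=J=0$.*

*Proof.* An isometry between connected open subsets of the Minkowski plane is a Poincaré transformation. So we get the whole cone exactly when $\alpha$ takes all real values.

The points of $\Gamma$ are $(S,J)=(1,u)/n(u)$. If $n$ is algebraic, it has a Puiseux expansion at each end, which can be differentiated termwise. Write its leading term as $C|u-u_0|^{-e}$ at a finite end and as $C|u|^{1+e}$ at an infinite end. Boundedness of $\Gamma$ gives $e\geq0$, and the end is the origin exactly when $e>0$. In the two cases, for some $\epsilon>0$,

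$$\frac{n''}{n}=\frac{e(e+1)+O(|u-u_0|^\epsilon)}{(u-u_0)^2},\qquad \frac{n''}{n}=\frac{e(e+1)+O(|u|^{-\epsilon})}{u^2}.$$

The integral therefore diverges exactly when $e>0$. ∎

Singly spinning Myers-Perry black holes in $d$ dimensions have $n\propto(1+4u^2)^{1/(d-3)}$ in suitable units [11]. For $d=4$, $\Gamma$ is an ellipse punctured at the origin, and we recover the result of [3]. For $d=5$ it is a half ellipse ending away from the origin. For $d\geq6$, $n''$ changes sign at $4u^2=(d-3)/(d-5)$, so the Lorentzian wedge has finite width. Thus the cone is filled only for $d=4$. This corrects a remark about $d\geq6$ in section 7 of [3].

## 3. Charge and a cosmological constant

Put $\lambda=-\Lambda/3$. The horizons of the Kerr-Newman solutions lie at the positive roots of

$$\Delta=(r^2+a^2)(1+\lambda r^2)-2mr+q^2 .$$

With $\Xi=1-\lambda a^2>0$ and Boltzmann's constant equal to $1/\pi$, their thermodynamic variables are [5,8]

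$$S=\frac{r^2+a^2}{\Xi},\qquad M=\frac m{\Xi^2},\qquad J=aM,\qquad Q=\frac q\Xi .$$

We take as the extended Gibbs surface

$$\mathcal G=\{(S,J,Q):\ S>0,\ 1+\lambda S>0\}.$$

Since $1+\lambda S=(1+\lambda r^2)/\Xi$, the second condition matters only for $\Lambda>0$. Even then it excludes no horizon of a black hole. To see this set $\lambda=-1$. At an event horizon $r\Delta_{,r}-\Delta\geq0$, which forces $r_+<1$. Then $2mr_+>q^2$, so $\Delta<0$ for all $r\geq1$. For $\Lambda>0$ the surface $\mathcal G$ also continues the cosmological branch to solutions with no event horizon.

Define

$$\rho=\sqrt S,\qquad w=\sqrt{\frac S{1+\lambda S}},\qquad A=\frac{S+\lambda S^2+Q^2}{2\rho},\qquad B=\frac Jw .$$

One has $r^2/\rho^2+a^2/w^2=1$, so we can write $r=\rho\cos\beta$ and $a=w\sin\beta$ with $|\beta|<\pi/2$. The equations $\Delta=0$ and $J=aM$ become

$$A=M\cos\beta,\qquad B=M\sin\beta,\qquad M^2=A^2+B^2. \tag{1}$$

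This is the mass formula of [5]. Reversing the steps shows that every point of $\mathcal G$ is a horizon. Since $A>0$, the Weinhold metric $ds_W^2=\operatorname{Hess}M$ is analytic on all of $\mathcal G$.

We need two expressions for it. From (1),

$$M\operatorname{Hess}M=M^2d\beta^2+A\operatorname{Hess}A+B\operatorname{Hess}B .$$

From now on primes denote $d/dS$. Differentiating $2\rho A=S+\lambda S^2+Q^2$ and $wB=J$ twice gives

$$\rho\operatorname{Hess}A=dQ^2-2\,d\rho\,dA+(\lambda-A\rho'')dS^2,\qquad w\operatorname{Hess}B=-2\,dw\,dB-Bw''dS^2 .$$

Our first expression is therefore

$$\frac{ds_W^2}{M}=d\beta^2+\frac{\cos\beta}{\rho M}dQ^2-2e_1\,dS\frac{dM}M+e_2\,dS\,d\beta+e_3\,dS^2, \tag{2}$$

where

$$e_1=\frac{\rho'}\rho\cos^2\beta+\frac{w'}w\sin^2\beta,\qquad e_2=\Big(\frac{\rho'}\rho-\frac{w'}w\Big)\sin2\beta,$$

$$e_3=\frac{\lambda\cos\beta}{\rho M}-\frac{\rho''}\rho\cos^2\beta-\frac{w''}w\sin^2\beta .$$

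In particular the metric is positive definite on every surface of constant $S$.

The second expression uses the angular velocity and the electric potential,

$$\Omega=M_{,J}=\frac{\sin\beta}w,\qquad \Phi=M_{,Q}=\frac{Q\cos\beta}\rho .$$

These relations can be solved in turn for $\beta$, $Q$ and $J=wA\tan\beta$. Hence $(S,\Omega,\Phi)$ are global coordinates, with $w|\Omega|<1$ and $\Phi$ arbitrary. Such coordinates were used for $J=0$ in [4], and the following Legendre transformation was used for Kerr by Ong [12]. With $\kappa=\lambda-\Omega^2$,

$$F\equiv M-\Omega J-\Phi Q=A\cos\beta-\Phi Q=\tfrac12\,(P-\Phi^2R), \tag{3}$$

$$P=\sqrt{S(1+\lambda S)(1+\kappa S)},\qquad R=\sqrt{\frac{S(1+\lambda S)}{1+\kappa S}} .$$

Write $y=(\Omega,\Phi)$. We insert $dF=TdS-Jd\Omega-Qd\Phi$ into $ds_W^2=dT\,dS+d\Omega\,dJ+d\Phi\,dQ$. The mixed terms cancel, leaving

$$ds_W^2=F_{,SS}\,dS^2+\gamma_{ij}\,dy^idy^j,\qquad \gamma_{ij}=-F_{,ij}.$$

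By (2), $\gamma$ is positive definite everywhere.

To compute $F_{,SS}$ we introduce

$$Y=-\frac{\lambda S}{1+\lambda S},\qquad Z=-\frac{\kappa S}{1+\kappa S},\qquad \delta=Z-Y=\frac{a^2}{r^2},\qquad k=\frac{\Phi^2}{1+\kappa S}=\frac{Q^2}{S(1+\lambda S)} .$$

Let a dot denote $S\partial_S$ at fixed $\Omega$ and $\Phi$. Then

$$\dot Y=Y(1+Y),\qquad \dot\delta=\delta(1+2Y+\delta),\qquad \dot k=Zk, \tag{4}$$

$$2\dot P=(1-2Y-\delta)P,\qquad 2\dot R=(1+\delta)R .$$

A second differentiation gives $4S^2P_{,SS}=-PD_0$ and $4S^2R_{,SS}=-RD_1$, where

$$D_0=(1+\delta)^2+4Y,\qquad D_1=1-2\delta-4Y\delta-3\delta^2 .$$

Since $\Phi^2R=kP$, we arrive at

$$ds_W^2=-\frac{PD}{8S^2}\,dS^2+\gamma_{ij}\,dy^idy^j,\qquad D=D_0-kD_1. \tag{5}$$

## 4. Signature change and the role of supersymmetry

The metric is Lorentzian on $\mathcal L=\{D>0\}$ and positive definite where $D<0$. On $\Sigma=\{D=0\}$ it has a one dimensional kernel, spanned by $\partial_S$. The entropy is a time function on $\mathcal L$, and we let it increase towards the future. For $\Lambda=0$ the equation of $\Sigma$ reduces to

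$$(r^2+a^2)^2=Q^2(r^2-3a^2). \tag{6}$$

The Weinhold curvature singularities reported in [3] must lie on this surface, since the metric is analytic and non-degenerate elsewhere.

Now consider the set

$$\mathcal B=\{\Omega^2=\lambda,\ \Phi^2=1\}.$$

It is empty for $\Lambda>0$, and consists of two curves for $\Lambda=0$ and four for $\Lambda<0$. Eq. (3) gives $F=0$ on $\mathcal B$. At fixed $S$ the mass is strictly convex in $(J,Q)$, so $F$ is the minimum of $M-\Omega J-\Phi Q$ over $J$ and $Q$, attained at a single point. For $\Lambda\leq0$ it follows that

$$M\geq\sqrt\lambda\,|J|+|Q|,$$

with equality exactly on $\mathcal B$. Thus $\mathcal B$ consists of the black holes that saturate the BPS bound. These are the supersymmetric members of the family: extreme Reissner-Nordström black holes for $\Lambda=0$ [13], and the rotating solutions of Kostelecký and Perry for $\Lambda<0$ [14,5].

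In the theory of signature change, much depends on whether the kernel is transverse to $\Sigma$ [15]. Here this can be decided completely.

**Proposition 2.** *$\Sigma$ is a smooth surface containing $\mathcal B$. The kernel of the metric is tangent to $\Sigma$ exactly on $\mathcal B$. At all other points of $\Sigma$ the derivative $\partial_SD$ is non-zero and has the sign of $\Omega^2-\lambda$.*

*Proof.* Eqs. (4) give

$$\dot D_0=2\delta(1+\delta)^2+4Y(1+\delta+\delta^2)+4Y^2=2(Y+Z)D_0-12YZ,$$

$$\dot D_1=-2\delta\,(1+6Y+6Y^2+4\delta+8Y\delta+3\delta^2)=(2Y+Z)D_1-3Z(1+\delta)^2 .$$

Together with $\dot k=Zk$ they yield the identity

$$\dot D=2(Y+Z)D+3Z\big[k(1+\delta)^2-4Y\big]. \tag{7}$$

The square bracket is positive on $\Sigma$. This is clear if $Y<0$. If $Y\geq0$ then $D_1\leq1$, so on $\Sigma$ we have $k\geq kD_1=D_0>4Y$. Hence $\dot D$ has the sign of $Z$ on $\Sigma$, and this is the sign of $\Omega^2-\lambda$.

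If $Z=0$ then $\delta=-Y$ and $k=\Phi^2$, so that

$$D=(1+Y)^2(1-\Phi^2).$$

The points of $\Sigma$ with $Z=0$ are therefore exactly those of $\mathcal B$. There $\partial_\Phi D\neq0$, so $dD$ vanishes nowhere on $\Sigma$. ∎

Thus $\Sigma$ is a past boundary of $\mathcal L$ where $\Omega^2>\lambda$, and a future boundary where $\Omega^2<\lambda$. For $\Lambda<0$ the dividing value is the Hawking-Reall bound [16].

There is a direct thermodynamic consequence. Along a line of constant $\Omega$ and $\Phi$ outside $\mathcal B$, the function $D$ can cross zero in one direction only. So $\partial_ST=-PD/8S^2$ has at most one zero, which is simple. *Apart from the supersymmetric ones, at most two horizons in $\mathcal G$ share the same values of $T$, $\Omega$ and $\Phi$.*

## 5. Kerr black holes

Let $\mathcal L_0$ be the part of $\mathcal L$ with $Q=0$. For $\Lambda\geq0$ we have $D_0\geq1$, so $\mathcal L_0$ is the entire neutral Gibbs surface, inner and cosmological horizons included.

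**Theorem 1.** *$\mathcal L_0$ is conformally diffeomorphic to the following domain in the Minkowski plane with metric $-dU\,dV$:*

- *for $\Lambda=0$, the whole plane;*
- *for $\Lambda>0$, the plane with the closed future cone $\{U\geq0,\ V\geq0\}$ removed;*
- *for $\Lambda<0$, the domain $\{U<1,\ V<1,\ U+V<0\}$, whose spacelike edge is where the signature changes.*

*All three are globally hyperbolic, and no two are conformally equivalent.*

The first case is the conformal content of the result in [3], since the interior of a null cone is conformal to the whole plane.

*Proof.* If $\lambda\neq0$ we scale it to $\pm1$. Put $t=\ln w$, $\nu=\sin\beta=w\Omega$ and $h=1+Y=1-\lambda w^2$. Then $|\nu|<1$. The coordinate $t$ takes all real values if $\Lambda\geq0$, and all negative values if $\Lambda<0$. At $\Phi=0$ we have $\gamma_{\Omega\Omega}=Pw^2/(2\cos^4\beta)$, and (5) becomes a positive multiple of

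$$-v^2dt^2+(d\nu-\nu\,dt)^2,\qquad v=\frac{\sqrt E}h,\qquad E=D_0\cos^4\beta=(1+Y\nu^2)^2+4Y(1-\nu^2)^2 .$$

The null curves obey

$$\frac{d\nu}{dt}=\nu\pm v,\qquad\text{or equivalently}\qquad \frac{d\Omega}{dt}=\pm\frac{\sqrt E}{wh}. \tag{8}$$

We call them right rays (upper sign) and left rays. The two families are exchanged by $\nu\to-\nu$.

*The boundaries.* The function $v$ is smooth at the edges $\nu=\pm1$, where it equals 1. The edge $\nu=-1$ therefore solves the equation for right rays, and no right ray reaches it at an allowed value of $t$. A right ray can reach $\nu=1$, but only transversally and towards the future. We then say that it *escapes*.

For $\Lambda<0$ there is also the boundary $\Sigma_0=\{E=0\}$, given by

$$\Omega^2=\frac{2w-1}{w^3(2-w)},\qquad \tfrac12\leq w<1 .$$

The right hand side has derivative $6(1-w)^2/[w^4(2-w)^2]$ and increases from 0 to 1. So $\Sigma_0$ is a single arc, parametrized by $-1<\Omega<1$, which joins the two corners $w=1$, $\nu=\pm1$. The region $\mathcal L_0$ lies to its past. By Proposition 2, $E_{,t}<0$ on $\Sigma_0$, the derivative being taken at fixed $\Omega$. Using $\sigma=\sqrt E$ and $\Omega$ as coordinates nearby, eq. (8) becomes

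$$\frac{d\Omega}{d\sigma}=\frac{2\sigma^2}{\pm whE_{,t}+\sigma E_{,\Omega}} .$$

This is regular at $\sigma=0$. Exactly one ray of each family ends at each point of $\Sigma_0$, the endpoint is a smooth label for these rays, and no ray begins there.

*Null coordinates.* It follows, for every $\Lambda$, that all rays extend back to $t=-\infty$. In that limit $v\to1$ uniformly, so at early times right rays have $\nu<0$ and left rays have $\nu>0$. The right rays through an early slice $t=t_0$ form an open interval, and these intervals grow as $t_0$ decreases. Hence the set of all right rays is a smooth open interval.

Let $U$ be a coordinate on this interval, decreasing with $\nu$, and put $V(t,\nu)=U(t,-\nu)$. The metric is a positive multiple of $-dU\,dV$. At any crossing the right ray has the larger slope, so two rays cross at most once. Thus $(U,V)$ is a diffeomorphism onto its image, and it remains to find which pairs of rays meet.

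An escaping right ray meets every left ray. Indeed the left ray starts in the region between the right ray and the edge $\nu=1$. This region closes up at the time of escape. It contains no point of $\Sigma_0$, which is connected, avoids the ray, and continues to later times. The left ray cannot reach $\nu=1$, so it must leave by crossing the right ray.

*The case $\Lambda\geq0$.* A right ray that reaches the axis $\nu=0$ escapes, because $d\nu/dt>\nu$. Two rays of opposite families therefore meet if and only if at least one of them reaches the axis.

For $\Lambda=0$ we have $v=1$ and $1+\nu\propto e^t$ on right rays. All rays reach the axis, and letting $U$ range over the real line we obtain the whole plane.

For $\Lambda>0$ we have $Y=e^{2t}\to\infty$ and $v\to\nu^2$ at late times. So $\nu+v<0$ at $\nu=-1/2$ for all large $t$, and some right rays never reach the axis. Those that do form a proper open initial interval of $U$. We let $U$ range over the real line and choose this interval to be $U<0$. The image is $\{U<0\}\cup\{V<0\}$.

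*The case $\Lambda<0$.* A right ray either escapes, or ends on $\Sigma_0$, or survives until $w\to1$. A survivor is confined between $\Sigma_0$ and an edge, so $|\Omega|\to1$. Moreover $\Omega$ increases along it.

Suppose that $\Omega$ increases to $-1$. Then $\nu<-w$, so $\xi=(1-\nu^2)/h$ stays between 0 and 1. In terms of $\xi$,

$$\nu^2v^2=(1-h\xi)\big(1+(2w+w^2)\xi\big)\big(1-(2w-w^2)\xi\big).$$

The last factor is at least $1-\xi$. For $w$ near 1 the product of the first two is at least $1+\xi$. Hence

$$\frac{d\xi}{dt}=\frac2h\big(|\nu|v-1+\xi\big)\geq\frac2h\Big(\sqrt{1-\xi^2}-1+\xi\Big).$$

The last bracket is positive for $0<\xi<1$, and its reciprocal is integrable at $\xi=1$. But $\int dt/h$ diverges as $w\to1$. So $\xi$ reaches 1 while $w<1$, a contradiction.

On every survivor, then, $\Omega$ increases to $+1$, and eventually $0<\nu<w$. In this range

$$\frac{\partial E}{\partial(\nu^2)}=2w^2\big(3-(4-w^2)\nu^2\big)>2w^2(1-w^2)(3-w^2)>0 .$$

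By (8) the difference in $\Omega$ between two survivors would grow, so there is at most one. The escaping rays and the rays ending on $\Sigma_0$ form two disjoint, non-empty open subsets of an interval. Hence there is exactly one survivor, and it separates the two classes.

The survivor meets every left ray. The region to its right contains no point of $\Sigma_0$, and a left ray staying in that region would survive with $\Omega\to1$. This is the mirror image of the case excluded above.

Finally, let a right ray and a left ray end on $\Sigma_0$ at $\Omega_R$ and $\Omega_L$. If they meet in $\mathcal L_0$, eq. (8) gives $\Omega_R>\Omega_L$. Conversely, assume this inequality and cut off $\mathcal L_0$ at an early time. The closure of what remains is a disk, and the endpoints of the two rays alternate around its boundary. So the rays cross.

Choose $U$ so that the escaping rays fill $U<-1$, the survivor has $U=-1$, and the remaining rays are labelled by an odd function of $\Omega_R$. To do this smoothly, take $U=-\Omega_R$ near $\Omega_R=0$, continue it through the survivor, and define it for $\Omega_R<0$ by oddness. Then $U$ and $V$ range over $(-\infty,1)$, and two rays meet exactly when $U+V<0$.

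*Comparison.* Each of the three domains contains the causal past of all its points, so each is globally hyperbolic. To tell them apart, assign to each ray of one family the set of rays of the other family that it meets. The number of different sets so obtained is one, two and infinity respectively, and this number is a conformal invariant. ∎

## 6. The Kerr-Newman family

We first record the extent of $\mathcal L$. The identity

$$D_1+\delta D_0=(1+\delta)(1-\delta)^2$$

shows that $D_0\leq0$ implies $D_1\geq0$, and hence $D\leq0$. So $D_0>0$ on $\mathcal L$. Since $D$ is affine in $\Phi^2$, scaling $\Phi$ to zero retracts $\mathcal L$ onto $\mathcal L_0$. By Theorem 1, $\mathcal L$ is connected and contractible.

For $\Lambda\geq0$ it contains every event horizon and every cosmological horizon of a black hole, except for those in $\mathcal B$. Indeed

$$T=F_{,S}=\frac P{4S}\big[1-2Y-\delta-k(1+\delta)\big],$$

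so $T\geq0$ implies $k\leq1$ and $Q^2\leq S$. The last inequality then holds on the larger cosmological horizon too. It gives $k\leq1+Y$, and hence $D\geq2\delta+\delta^2+3Y$. So $D$ can vanish only if $Y=\delta=0$ and $k=1$. In particular, for $\Lambda=0$ the Lorentzian metric continues into the inner horizons across every rotating extreme black hole.

By a *causal curve* in $\mathcal G$ we mean a locally Lipschitz curve $y(S)$ which obeys

$$\gamma_{ij}\,y'^iy'^j\leq\frac{PD}{8S^2} \tag{9}$$

almost everywhere. Within $\mathcal L$ this is the usual notion. The *diamond* of two points is the union of all causal curves from the first to the second. A boundary point of $\mathcal L$ is *naked* if it is a limit of points on causal curves that run inside $\mathcal L$ between two fixed points of $\mathcal L$.

**Theorem 2.** *For every $\Lambda$ the following statements hold.*

*(a) The diamond of any two points of $\mathcal L\cup\mathcal B$ is a compact subset of $\mathcal L\cup\mathcal B$.*

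*(b) The naked boundary points of $\mathcal L$ are exactly the supersymmetric black holes $\mathcal B$.*

*(c) $\mathcal L$ is globally hyperbolic if and only if $\Lambda>0$.*

*Proof.* We first show that a diamond cannot reach infinity. Let its tips be $p_1$ and $p_2$. The entropy is confined to a compact interval $[S_1,S_2]$. On this interval $\rho'/\rho$, $w'/w$ and $M\geq\rho(1+\lambda S)/2$ have positive lower bounds. So in (2) the coefficient $e_1$ has a positive lower bound, while $e_2$ and $e_3$ are bounded, uniformly in $J$ and $Q$. Along a causal curve eq. (2) gives

$$2e_1\frac{M'}M\ \geq\ \beta'^2+e_2\beta'+e_3\ \geq\ e_3-\frac{e_2^2}4 .$$

Thus $M'/M\geq-C$, where $C\geq0$ depends only on the interval and on $\lambda$. Throughout the diamond,

$$M\leq M(p_2)\,e^{C(S_2-S_1)} .$$

By (1) this bounds $J$ and $Q$. The diamond therefore lies in a compact set $K\subset\mathcal G$.

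On $K$ the matrix $\gamma$ is uniformly positive definite, so (9) implies

$$|y'|\leq C_1\sqrt D . \tag{10}$$

The causal curves from $p_1$ to $p_2$ are thus uniformly Lipschitz, and any sequence of them has a uniformly convergent subsequence. On each subinterval $\int\gamma_{ij}y'^iy'^j\,dS$ is lower semicontinuous under such limits, while the integral of the right hand side of (9) converges. So the limit curve obeys (9), and the diamond is compact.

Next we show that it avoids $\Sigma\setminus\mathcal B$. By (9) and continuity, $D\geq0$ along a causal curve. Suppose that $D=0$ at an interior point of the curve. By (10), $y'$ tends to zero as this point is approached. The curve is therefore differentiable there, with tangent $\partial_S$. Since $D$ has a minimum along the curve, $\partial_SD=0$. By Proposition 2 the point lies in $\mathcal B$. This proves (a), and shows that every naked point belongs to $\mathcal B$.

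For the converse let $\Lambda\leq0$, and consider the strips $\Omega=\pm\sqrt\lambda$, $|\Phi|<1$. They lie in $\mathcal L$, and their edges $\Phi=\pm1$ make up $\mathcal B$. On them $F=R(1-\Phi^2)/2$, with $R^2=S(1+\lambda S)$ and $R''=-1/(4R^3)$. Setting $\Phi=\sin\chi$ and $\eta=(\ln w)/\sqrt2$, we find the induced metric

$$-\frac{1-\Phi^2}{8R^3}\,dS^2+R\,d\Phi^2=R\cos^2\chi\,\big(-d\eta^2+d\chi^2\big).$$

Take any point $(\eta_0,\pi/2)$ of $\mathcal B$ and a small $\epsilon>0$. Every point $(\eta_0,\chi)$ with $\pi/2-\epsilon\leq\chi<\pi/2$ lies on a causal curve within the strip from $(\eta_0-\epsilon,\pi/2-\epsilon)$ to $(\eta_0+\epsilon,\pi/2-\epsilon)$. So the chosen point is naked. The same argument applies at $\chi=-\pi/2$. This proves (b), and shows that $\mathcal L$ has non-compact diamonds when $\Lambda\leq0$.

For $\Lambda>0$ the set $\mathcal B$ is empty, so the diamonds of $\mathcal L$ are compact by (a). Since $S$ is a time function, $\mathcal L$ is stably causal, and hence globally hyperbolic. This proves (c). ∎

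## 7. Discussion

The extension made for Kerr in [3] can be made for the whole Kerr-Newman family, with any cosmological constant. Its Lorentzian part is connected, and is bounded within $\mathcal G$ by one smooth surface of signature change, given by (6) when $\Lambda=0$. The mass formula and the occurrence of signature change were known [4,5,8]. What we believe to be new is the identity (7), the two theorems on the causal structure, and the criterion of Proposition 1.

Theorem 2 shows that the singular surface found in [3] is an initial boundary which does not obstruct global hyperbolicity, except along the two extreme Reissner-Nordström rays. When $\Lambda<0$ the obstruction moves to the rotating BPS black holes. When $\Lambda>0$ it disappears. The null cones of the state space are thus enough to single out the supersymmetric states. By Theorem 1 they also determine the sign of $\Lambda$, even for neutral black holes.

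Several things remain open. We have not found the full conformal boundary of the three dimensional state space, and we have no physical process to associate with a causal curve. We also obtained (7) by calculation, and do not know whether the agreement between naked and supersymmetric states persists with several charges or in higher dimensions.
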